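\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathrm{\scriptscriptstyle C}}
\newcommand{\EA}{\mathrm{\scriptscriptstyle EA}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\Real}{Re}

\title{An Elementary Proof of Exponential and Unbounded Capacity Gains
from Entanglement in Multiple Access Channels with Causal CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yao and Jafar showed that entanglement among the transmitters of a classical
multiple access channel with causal state information can multiply its
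capacity by a factor exponential in the number of users, and by an unbounded
factor with only three users. The second claim rests on a deep theorem of
Bri\"et and Vidick on three-player XOR games. This work gives a short,
self-contained proof of both claims. The new step is to clip the singular
values of the matrix that represents a classical strategy. The clipped part is
controlled by a union bound over strategies, and the excess by a bound on sums
of squares. The simpler argument is also sharper. With three users, binary
inputs and outputs, and $4^r$ states per user, the gain improves from
$\Omega(2^r r^{-5})$ to $\Omega(2^r)$, and the states may be taken independent
and uniform.
\end{abstract}

\section{Introduction}

Shared entanglement leaves the capacity of a classical point-to-point channel
unchanged \cite{BSST}. It can help in a multiple access channel (MAC)
\cite{LALS}, although the known improvements for channels without state amount
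to a few percent \cite{SLSS}. Yao and Jafar \cite{YJ} discovered that causal
channel state information at the transmitters (CSIT) changes this picture.
They consider the binary channel
\begin{equation}\label{eq:intro}
Y=X_1\oplus\cdots\oplus X_K\oplus Z,
\end{equation}
where the interference $Z$ depends on states $S_1,\ldots,S_K$ and
Transmitter $k$ sees only $S_k$. Their main result has two parts. With binary
states, the gain from entanglement can be $\Omega(2^K)$, and it remains
exponential under noise \cite[Props.~3, 4 and Remark~4]{YJ}. With $K=3$ users
and $4^r$ states per user, it can be $\Omega(2^r r^{-5})$
\cite[Prop.~6]{YJ}.

The two parts differ greatly in depth. The first follows from Mermin's
calculation \cite{Mermin}. The second needs a three-player XOR game whose
entangled bias far exceeds its classical bias. Such games were first obtained
through operator space theory \cite{PWPVJ}. Bri\"et and Vidick \cite{BV} then
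gave the random construction cited in \cite{YJ}, with $N^2$ questions per
player and bias ratio $\Omega(\sqrt N\log^{-5/2}N)$. The shortest analysis
known to us is Pisier's \cite{Pisier}, which lowers the exponent $5/2$ to
$3/2$ and leaves the removal of the logarithm open; see \cite{Pal} for a
survey. Both analyses expand three matrices into normalized projections, build
nets of projections of every rank, and apply Lata{\l}a's chaos inequality
\cite{Latala} to each triple of ranks, separating cases according to their
relative sizes. Is this machinery needed for the capacity gain?

The main contribution of this work is a proof that does without it
(Theorem~\ref{thm:estimate}, proved in Appendix~\ref{app:estimate}). The tools
are one elementary moment generating function bound and one volumetric net.
No logarithm is lost, and the resulting gain is $\Omega(2^r)$
(Theorem~\ref{thm:unbounded}).

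The intuition is as follows. In the construction of \cite{BV}, a classical
strategy is a matrix $M=A_1\otimes A_2\otimes A_3$ of Frobenius norm $1$, and
its bias is proportional to $\langle h,Mg\rangle$ for two random vectors $g,h$.
There are only $8^{N^2}$ strategies. If all singular values of $M$ were at most
$1/N$, a Chernoff bound over these strategies would give the desired estimate
$O(N)$ at once. So we clip the singular values of the \emph{product} $M$ at
$1/N$, and leave its three factors alone. What is cut off has total mass at most
$N$. It can therefore be bounded in absolute value, with no need for
cancellation. Each of its level sets is covered by a cube and some lines, and
the sizes of these covers integrate to a constant.

Several ingredients are borrowed. The game is that of \cite{BV}, in the form
with two independent vectors used in \cite{Pisier}. Our use of lines plays the
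role of the case in \cite{Pisier} where one rank exceeds the product of the
other two. Treating small and large terms separately is in the spirit of the
light and heavy pairs of Kahn and Szemer\'edi \cite{FKS}. The passage from games
to capacities and the two $K$-user channels are from \cite{YJ}; we include
short proofs for completeness and claim no novelty for them. The auxiliary
results of \cite{YJ} on generic channels and on channels without state are not
revisited.

\section{Problem Formulation}

\subsection{Basic definitions}
Write $[n]=\{1,\ldots,n\}$ and $(t)_+=\max(t,0)$. Addition modulo $m$ is
$\oplus_m$, and $H_b$ is the binary entropy function. The symbol $\|\cdot\|$
denotes the Euclidean norm of a vector or the operator norm of a matrix, and
$\|\cdot\|_F$ is the Frobenius norm. A \emph{random sign vector} has independent
entries, uniform on $\{\pm1\}$. For $|\beta|\le1$, let
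\[
\varphi(\beta)=1-H_b\Big(\frac{1+\beta}{2}\Big)
=\frac1{\ln2}\sum_{j\ge1}\frac{\beta^{2j}}{2j(2j-1)} .
\]
The series and $\varphi(1)=1$ show that $\varphi$ increases with $|\beta|$ and
that
\begin{equation}\label{eq:phi}
\frac{\beta^2}{2\ln 2}\le\varphi(\beta)\le\beta^2 .
\end{equation}

\subsection{Channel model}
\begin{definition}[Additive MAC with state-dependent interference \cite{YJ}]
Fix $m\ge2$, finite sets $\mathcal S_1,\ldots,\mathcal S_K$, and a joint law for
$S=(S_1,\ldots,S_K)\in\prod_k\mathcal S_k$ and $Z\in\{0,\ldots,m-1\}$. Each
channel use draws a fresh independent copy of $(S,Z)$, accepts inputs
$X_k\in\{0,\ldots,m-1\}$, and outputs
$Y=X_1\oplus_m\cdots\oplus_m X_K\oplus_m Z$.
\end{definition}

\subsection{Coding schemes and capacity}
Transmitter $k$ holds a uniform message $W_k$, and the messages are independent.
In a \emph{classical} scheme, its input at time $i$ is a function of $W_k$, its
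states $S_{k,1},\ldots,S_{k,i}$, and a random variable $J$ shared by all
parties. In an \emph{entanglement-assisted} scheme, the transmitters share a
quantum state in advance. Each obtains its input by measuring its own part, in a
way that may depend on its message, its past inputs, and its past and present
states. The shared resources are independent of the messages and of the copies
of $(S,Z)$. The receiver decodes from $Y^n$ (and $J$, in the classical case).
The suprema of the sum-rates achievable with vanishing error probability are
denoted by $C^\C$ and $C^\EA$, respectively.

\section{Results}

\subsection{From biases to capacities}
The starting point is the following extension of \cite{EZ} to several users.

\begin{theorem}[{\cite[Thms.~1 and 2]{YJ}}]\label{thm:capacity}
For every additive MAC with state-dependent interference,
\[
C^\C=\log_2m-H_{\min},\qquad
H_{\min}=\min_{t_1,\ldots,t_K}
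H\big(t_1(S_1)\oplus_m\cdots\oplus_m t_K(S_K)\oplus_m Z\big),
\]
where $t_k\colon\mathcal S_k\to\{0,\ldots,m-1\}$. If $B_k$ is the outcome of a
measurement, chosen according to $S_k$, on the $k$th part of a shared quantum
state, then $C^\EA\ge\log_2m-H(B_1\oplus_m\cdots\oplus_m B_K\oplus_m Z)$.
\end{theorem}

From now on $m=2$. Define
\[
\tau(s)=\E\big[(-1)^Z\mathbf 1_{\{S=s\}}\big],\qquad
\beta^\C=\max_{\epsilon_k\colon\mathcal S_k\to\{\pm1\}}\
\sum_s\tau(s)\prod_{k=1}^K\epsilon_k(s_k).
\]
One standard form of quantum strategy will serve for all the channels below.

\begin{lemma}\label{lem:bias}
We have $C^\C=\varphi(\beta^\C)$. Moreover, for unit vectors
$\psi_0,\psi_1\in(\mathbb C^d)^{\otimes K}$ and $d\times d$ unitaries $U_k(s_k)$,
we have $C^\EA\ge\varphi(\beta)$, where
\[
\beta=\sum_s\tau(s)\Real\big\langle\psi_1,\,
\big(U_1(s_1)\otimes\cdots\otimes U_K(s_K)\big)\psi_0\big\rangle .
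\]
The scheme uses one system of dimension $2d$ per transmitter per channel use. If
each system is independently replaced by the maximally mixed state with
probability $1-\gamma$, the scheme achieves $\varphi(\gamma^K\beta)$.
\end{lemma}

\noindent Both statements are proved in Appendix~\ref{app:capacity}.

\subsection{Exponential gain with binary states}
For $s\in\{0,1\}^K$, let $|s|=s_1+\cdots+s_K$.

\begin{definition}[Channels B1 and B2 \cite{YJ}]
Let $K\ge3$ and $Z=\lceil |S|/2\rceil \bmod 2$. In Channel B1, $S$ is uniform on
the strings in $\{0,1\}^K$ of even weight. In Channel B2, $S$ is uniform on
$\{0,1\}^K$.
\end{definition}

\begin{proposition}[Exponential and robust gain]\label{prop:exp}
The two channels satisfy
\begin{align*}
\text{B1:}\quad & C^\C=1-H_b\big(\tfrac12+2^{-\lceil K/2\rceil}\big)\le2^{2-K},
&& C^\EA=1,\\
\text{B2:}\quad & C^\C=1-H_b\big(\tfrac12+2^{-\lceil (K+1)/2\rceil}\big)\le2^{1-K},
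&& C^\EA\ge\varphi(1/\sqrt2)\approx0.399 .
\end{align*}
One qubit per transmitter per channel use suffices. If each qubit is
independently depolarized completely with probability $1-\gamma$, both channels
retain a gain of at least $(2\gamma^2)^K/(8\ln2)$. This is exponential in $K$
whenever $\gamma>1/\sqrt2$.
\end{proposition}

\noindent The proof is given in Appendix~\ref{app:exp}.

\subsection{Unbounded gain with three users}

\begin{theorem}[Unbounded gain]\label{thm:unbounded}
For every integer $r\ge1$ there is an additive MAC with state-dependent
interference with $K=3$, $m=2$ and
$|\mathcal S_1|=|\mathcal S_2|=|\mathcal S_3|=4^r$, such that
\[
C^\EA\ \ge\ 2^{\,r-21}\,C^\C\ >\ 0 .
\]
One may require either that $Z$ be a function of the states, or that the states
be independent and uniform.
\end{theorem}

The constant has not been optimized. The theorem follows from the next estimate,
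which is proved from scratch in Appendix~\ref{app:estimate}.

\begin{theorem}[Main estimate]\label{thm:estimate}
Let $N\ge2$. Fix a finite nonempty family $\mathcal F$ of matrices
$A_1\otimes A_2\otimes A_3$ with $A_k\in\R^{N\times N}$ and $\|A_k\|_F=1$. Let
$g,h\in(\R^N)^{\otimes3}$ be independent random sign vectors. With probability
at least $1-3e^{-2N}$,
\[
\langle h,Mg\rangle\le1223N+\frac2N\ln|\mathcal F|
\qquad\text{for all }M\in\mathcal F .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Put $N=2^r$. Let $P_1,\ldots,P_{N^2}$ be the $r$-fold tensor products of the
matrices
\[
\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Each $P_j$ is an orthogonal matrix. Together they form a Frobenius-orthogonal
basis of $\R^{N\times N}$, with $\|P_j\|_F^2=N$. Thus, for every
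$\epsilon\colon[N^2]\to\{\pm1\}$, the matrix
$A_\epsilon=N^{-3/2}\sum_j\epsilon(j)P_j$ has Frobenius norm $1$. Apply
Theorem~\ref{thm:estimate} to the at most $8^{N^2}$ matrices
$A_{\epsilon_1}\otimes A_{\epsilon_2}\otimes A_{\epsilon_3}$. Since
$2\ln 8<5$, we can fix $g,h\in\{\pm1\}^{N^3}$ with
$\langle h,Mg\rangle\le1228N$ for all of them.

\emph{The channel.} For $s\in[N^2]^3$, set
$T(s)=\langle h,(P_{s_1}\otimes P_{s_2}\otimes P_{s_3})g\rangle$. Parseval's
identity gives
\[
\sum_sT(s)^2=N^3\|hg^{\mathsf T}\|_F^2=N^9 .
\]
Draw $S$ with probability proportional to $|T(s)|$, and let $(-1)^Z$ be the sign
of $T(S)$. Alternatively, draw $S$ uniformly, and let
$\E[(-1)^Z\mid S=s]=T(s)/\max|T|$. In either case $\tau=\kappa T$ for some
$\kappa>0$.

\emph{Classical bias.} By the choice of $g$ and $h$,
\[
\beta^\C=\kappa N^{9/2}\max_{\epsilon_1,\epsilon_2,\epsilon_3}
\langle h,(A_{\epsilon_1}\otimes A_{\epsilon_2}\otimes A_{\epsilon_3})g\rangle
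\le1228\,\kappa N^{11/2}.
\]
Also $\beta^\C>0$, because $\tau\ne0$ and the products
$\epsilon_1(s_1)\epsilon_2(s_2)\epsilon_3(s_3)$ form a spanning set that is
closed under negation.

\emph{Quantum bias.} In Lemma~\ref{lem:bias}, take $U_k(j)=P_j$,
$\psi_0=N^{-3/2}g$ and $\psi_1=N^{-3/2}h$. Then
$\beta=\kappa N^{-3}\sum_sT(s)^2=\kappa N^6\ge\sqrt N\,\beta^\C/1228$. By
\eqref{eq:phi},
\[
\frac{C^\EA}{C^\C}\ge\frac{\beta^2}{2\ln2\,(\beta^\C)^2}
\ge\frac{N}{2\ln2\cdot1228^2}\ge2^{\,r-21}. \qedhere
\]
\end{proof}

\begin{remark}[Pisier's logarithm]
The proof of Theorem~\ref{thm:estimate} uses only the bound
$\E e^{\langle v,g\rangle}\le e^{\|v\|^2/2}$, so it applies equally to standard
Gaussian vectors. Let each $A_k$ range over a $\frac16$-net of the Frobenius unit
sphere, so that $|\mathcal F|\le13^{3N^2}$. As in the proof of
Lemma~\ref{lem:cube}, passing from the net to the sphere costs a factor of $2$.
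Hence $\sup\langle h,(A_1\otimes A_2\otimes A_3)g\rangle=O(N)$ with high
probability, the supremum being over all $\|A_k\|_F\le1$. This removes the
factor $(\log N)^{3/2}$ from \cite[Thm.~1.1]{Pisier}, as asked there. We know of
no earlier proof of this bound.
\end{remark}

Table~\ref{tab:summary} collects the gains.

\begin{table}[htbp]
\centering
\caption{Lower bounds on $C^\EA/C^\C$ for binary inputs and outputs}
\label{tab:summary}
\medskip
\begin{tabular}{|l|l|l|}
\hline
Setting & In \cite{YJ} & Here\\ \hline
$K$ users, binary states & $\Omega(2^K)$ & $\Omega(2^K)$\\ \hline
$K$ users, binary states, noisy qubits & $\Omega((2\gamma^2)^K)$ &
$\Omega((2\gamma^2)^K)$\\ \hline
$3$ users, $4^r$ states per user & $\Omega(2^rr^{-5})$ & $\Omega(2^r)$\\ \hline
\end{tabular}
\end{table}

\section{Conclusion}
The exponential, robust and unbounded gains of \cite{YJ} have been derived
without appeal to any theorem on XOR games or Gaussian chaoses, and the
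three-user gain has been freed of its logarithmic loss. Two questions are left
open. The three-user channel is still chosen at random, and an explicit one
would be desirable. Also, the upper bound on bias ratios in \cite{BV} leaves
room for a gain of order $4^r$, and we do not know whether any order above $2^r$
is attainable.

\appendix

\section{Proofs of Theorem~\ref{thm:capacity} and Lemma~\ref{lem:bias}}
\label{app:capacity}

\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
Use a fresh copy of the shared state at each time. Transmitter $1$ sends
$X'\oplus_m B_1$, where $X'$ is a code symbol, and every other transmitter sends
$B_k$. The map $X'\mapsto Y$ is a memoryless channel with additive noise
$Z'=B_1\oplus_m\cdots\oplus_m B_K\oplus_m Z$. By Shannon's coding theorem, its
capacity is $\log_2m-H(Z')$. The choice $B_k=t_k(S_k)$ gives classical
achievability.

For the classical converse, let $V_i$ consist of the messages $W$, the variable
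$J$, and all states and outputs before time $i$. The states and interference at
time $i$ are independent of $V_i$. Given $V_i$, each $X_{k,i}$ is a function of
$S_{k,i}$. Hence $H(Y_i\mid V_i)\ge H_{\min}$. For an achievable sum-rate $R$,
Fano's inequality gives
\[
nR-o(n)\le I(W;Y^n\mid J)\le n\log_2m-\sum_{i=1}^nH(Y_i\mid V_i)
\le n(\log_2m-H_{\min}). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bias}]
A bit $Z'$ satisfies $1-H(Z')=\varphi(\E(-1)^{Z'})$. Taking
$\epsilon_k=(-1)^{t_k}$ in Theorem~\ref{thm:capacity} therefore gives
$C^\C=\varphi(\beta^\C)$.

For the quantum scheme, give each transmitter a qubit and a copy of
$\mathbb C^d$, in the joint state
$(\ket0^{\otimes K}\otimes\psi_0+\ket1^{\otimes K}\otimes\psi_1)/\sqrt2$.
Transmitter $k$ obtains $(-1)^{B_k}$ by measuring
\[
O_k=\ket1\bra0\otimes U_k(s_k)+\ket0\bra1\otimes U_k(s_k)^\dagger,
\]
which is Hermitian and squares to the identity. The expectation of
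$O_1\otimes\cdots\otimes O_K$ is
$\Real\langle\psi_1,(\bigotimes_kU_k(s_k))\psi_0\rangle$. Given $S$, the outcomes
are independent of $Z$, so $\E(-1)^{B_1+\cdots+B_K+Z}=\beta$, and
Theorem~\ref{thm:capacity} applies. Each $O_k$ is traceless, so the expectation
vanishes if any system is depolarized. The noise therefore multiplies $\beta$ by
$\gamma^K$.
\end{proof}

\section{Proof of Proposition~\ref{prop:exp}}\label{app:exp}
This is the calculation of \cite{Mermin}, with a phase shift as in
\cite{Ardehali} for Channel B2. Checking $|s|$ modulo $4$ shows that
\[
\tau(s)=2^{1-K}\Real\ii^{|s|}\ \text{ for B1},\qquad
\tau(s)=2^{-K}\Real\big((1+\ii)\,\ii^{|s|}\big)\ \text{ for B2}.
\]
As the signs vary,
$\sum_s\ii^{|s|}\prod_k\epsilon_k(s_k)=\prod_k(\epsilon_k(0)+\ii\epsilon_k(1))$
ranges over the four numbers $\ii^j(1+\ii)^K$. Since $(1+\ii)^2=2\ii$, their
largest real part is $2^{\lfloor K/2\rfloor}$. Thus
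$\beta^\C=2^{1-\lceil K/2\rceil}$ for B1. With one more factor $1+\ii$, we get
$\beta^\C=2^{-\lfloor K/2\rfloor}$ for B2. Lemma~\ref{lem:bias} and
\eqref{eq:phi} give the claims about $C^\C$.

Now take $d=1$, $U_k(s_k)=\ii^{s_k}$ and $\psi_1=1$ in Lemma~\ref{lem:bias}. For
B1, the choice $\psi_0=1$ gives $\beta=1$. For B2, the choice
$\psi_0=(1+\ii)/\sqrt2$ gives $\beta=1/\sqrt2$. Since $Y$ is binary, Fano's
inequality gives $C^\EA\le1$. With noise, the rate is at least
$\gamma^{2K}\beta^2/(2\ln2)$, and dividing by the bounds on $C^\C$ gives the
stated gain. \qed

\section{Proof of Theorem~\ref{thm:estimate}}\label{app:estimate}
We use one probabilistic inequality. If $g$ is a random sign vector and $L$ is a
real matrix with $\|L\|^2\le\frac12$, then
\begin{equation}\label{eq:mgf}
\E\,e^{\|Lg\|^2/2}\le e^{\|L\|_F^2}.
\end{equation}
Its proof is the usual Gaussian linearization (see, e.g., \cite{RV}). Recall that
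$\E e^{\langle v,g\rangle}\le e^{\|v\|^2/2}$. If $\xi$ is an independent standard
Gaussian vector and $\lambda_j$ are the singular values of $L$, then
\[
\E\,e^{\|Lg\|^2/2}=\E\,e^{\langle\xi,Lg\rangle}
\le\E\,e^{\|L^{\mathsf T}\xi\|^2/2}
=\prod_j(1-\lambda_j^2)^{-1/2}\le e^{\sum_j\lambda_j^2}.
\]

For orthonormal bases $(u_a),(v_b),(w_c)$ of $\R^N$, write
$g_{abc}=\langle g,u_a\otimes v_b\otimes w_c\rangle$. A set $D\subseteq[\ell]^3$
is a \emph{down-set} if it is closed under decreasing any coordinate.

\begin{lemma}[Cubes]\label{lem:cube}
With probability at least $1-e^{-2N}$, for all $\ell\in[N]$, all down-sets
$D\subseteq[\ell]^3$ and all choices of the three bases,
\begin{equation}\label{eq:cube}
\sum_{(a,b,c)\in D}g_{abc}^2\le8|D|+200\,\ell N .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the operator-norm unit ball of $\R^{\ell\times N}$. For
$V_1,V_2,V_3\in\mathcal B$, let $L$ consist of the rows of
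$V_1\otimes V_2\otimes V_3$ indexed by $D$. The left side of \eqref{eq:cube}
equals $\|Lg\|^2$ when the rows of $V_1,V_2,V_3$ are the first $\ell$ vectors of
the three bases.

A maximal $\frac16$-separated subset $\mathcal N$ of $\mathcal B$ is a
$\frac16$-net, and comparing volumes gives $|\mathcal N|\le13^{\ell N}$. The
vector $Lg$ is trilinear in $(V_1,V_2,V_3)$. Moving the three arguments to the
net one at a time gives
$\sup_{\mathcal B^3}\|Lg\|\le\max_{\mathcal N^3}\|Lg\|
+\frac36\sup_{\mathcal B^3}\|Lg\|$. So it suffices to show that
$\|Lg\|^2\le2|D|+50\ell N$ on the net.

For a fixed $L$ we have $\|L\|\le1$ and $\|L\|_F^2\le|D|$. Applying
\eqref{eq:mgf} to $L/\sqrt2$, and then Markov's inequality,
\[
\Pr\big(\|Lg\|^2>2|D|+50\ell N\big)\le e^{-12.5\,\ell N}.
\]
Each of the $\ell$ layers of a down-set is determined by a lattice path with
$2\ell$ steps. There are therefore at most $4^{\ell^2}\le4^{\ell N}$ down-sets.
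Since $4\cdot13^3<e^{10}$, the total failure probability is at most
$\sum_{\ell\ge1}e^{-2.5\ell N}\le e^{-2N}$.
\end{proof}

\begin{lemma}[The excess]\label{lem:excess}
Suppose that $g$ satisfies the conclusion of Lemma~\ref{lem:cube}. Let
$x,y,z\in\R^N$ be unit vectors with nonnegative, nonincreasing entries, and put
$\sigma_{abc}=x_ay_bz_c$. Then, for all choices of the three bases,
\[
\sum_{a,b,c}\big(\sigma_{abc}-\tfrac1N\big)_+\,g_{abc}^2\le1220N .
\]
\end{lemma}

\begin{proof}
The case $\ell=1$ of \eqref{eq:cube} shows that
$\langle g,u\otimes v\otimes w\rangle^2\le204N$ for all unit vectors $u,v,w$.
Maximizing over $w$ gives $\sum_cg_{abc}^2\le204N$ for all $a,b$. By symmetry, the
same bound holds along every axis-parallel line of $[N]^3$.

For $t>0$, consider the down-set $D_t=\{(a,b,c):\sigma_{abc}>t\}$ and the counts
\begin{align*}
\ell_t&=\#\{a:\max(x_a^2,y_a^2,z_a^2)>t\},\\
q_t&=\#\{(a,b):x_a^2y_b^2>t\}+\#\{(a,c):x_a^2z_c^2>t\}
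+\#\{(b,c):y_b^2z_c^2>t\}.
\end{align*}
Suppose that $(a,b,c)\in D_t$ lies outside the cube $[\ell_t]^3$, say with
$c>\ell_t$. Then $z_c^2\le t$, and $x_a^2y_b^2z_c^2>t^2$ forces $x_a^2y_b^2>t$.
So $D_t$ is covered by the down-set $D_t\cap[\ell_t]^3$ and $q_t$ lines, and
\[
\sum_{(a,b,c)\in D_t}g_{abc}^2\le8|D_t|+200N\ell_t+204Nq_t .
\]
Integrate over $t>1/N$. The left side becomes the sum to be bounded. On the
right, since $x,y,z$ are unit vectors,
\[
\int_{1/N}^\infty|D_t|\,dt=\sum\big(\sigma_{abc}-\tfrac1N\big)_+
\le N\sum\sigma_{abc}^2=N,\qquad
\int_0^\infty\ell_t\,dt\le3,\qquad
\int_0^\infty q_t\,dt=3 .
\]
The total is at most $(8+600+612)N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
For each $M=A_1\otimes A_2\otimes A_3\in\mathcal F$, fix singular value
decompositions of the three factors, with singular values $x,y,z$ in
nonincreasing order. Their tensor product is a singular value decomposition of
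$M$, with singular values $\sigma_{abc}=x_ay_bz_c$. Let $M^\flat$ be obtained by
replacing each $\sigma_{abc}$ with $\min(\sigma_{abc},1/N)$. Expanding $g$ in the
right singular bases and $h$ in the left singular bases,
\begin{equation}\label{eq:split}
\langle h,Mg\rangle=\langle h,M^\flat g\rangle
+\sum_{a,b,c}\big(\sigma_{abc}-\tfrac1N\big)_+\,h_{abc}\,g_{abc}.
\end{equation}
With probability at least $1-2e^{-2N}$, both $g$ and $h$ satisfy the conclusion
of Lemma~\ref{lem:cube}. Since $h_{abc}g_{abc}\le(h_{abc}^2+g_{abc}^2)/2$,
Lemma~\ref{lem:excess} then bounds the sum in \eqref{eq:split} by $1220N$, for
every $M\in\mathcal F$.

For the first term, $L=\frac N2M^\flat$ has $\|L\|\le\frac12$ and
$\|L\|_F^2\le N^2/4$. Averaging over $h$ and then using \eqref{eq:mgf},
\[
\E\,e^{\frac N2\langle h,M^\flat g\rangle}\le\E\,e^{\|Lg\|^2/2}\le e^{N^2/4}.
\]
By Markov's inequality and a union bound,
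$\langle h,M^\flat g\rangle\le3N+\frac2N\ln|\mathcal F|$ for all
$M\in\mathcal F$, except with probability at most $e^{-5N^2/4}\le e^{-2N}$.
Adding the two bounds proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSST} C.~H. Bennett, P.~W. Shor, J.~A. Smolin, and A.~V. Thapliyal,
``Entanglement-assisted classical capacity of noisy quantum channels,''
\emph{Phys. Rev. Lett.}, vol.~83, p.~3081, 1999.

\bibitem{LALS} F.~Leditzky, M.~A. Alhejji, J.~Levin, and G.~Smith, ``Playing
games with multiple access channels,'' \emph{Nature Commun.}, vol.~11,
art.~1497, 2020.

\bibitem{SLSS} A.~Seshadri, F.~Leditzky, V.~Siddhu, and G.~Smith, ``On the
separation of correlation-assisted sum capacities of multiple access channels,''
\emph{IEEE Trans. Inf. Theory}, vol.~69, 2023.

\bibitem{YJ} Y.~Yao and S.~A. Jafar, ``Unlocking exponential and unbounded robust
gains in Shannon capacity of classical multiple access channels with causal CSIT
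via quantum entanglement assistance,'' arXiv:2606.05412, 2026.

\bibitem{Mermin} N.~D. Mermin, ``Extreme quantum entanglement in a superposition
of macroscopically distinct states,'' \emph{Phys. Rev. Lett.}, vol.~65, p.~1838,
1990.

\bibitem{PWPVJ} D.~P\'erez-Garc\'ia, M.~M. Wolf, C.~Palazuelos, I.~Villanueva,
and M.~Junge, ``Unbounded violation of tripartite Bell inequalities,''
\emph{Commun. Math. Phys.}, vol.~279, pp.~455--486, 2008.

\bibitem{BV} J.~Bri\"et and T.~Vidick, ``Explicit lower and upper bounds on the
entangled value of multiplayer XOR games,'' \emph{Commun. Math. Phys.},
vol.~321, pp.~181--207, 2013.

\bibitem{Pisier} G.~Pisier, ``Tripartite Bell inequality, random matrices and
trilinear forms,'' arXiv:1203.2509, 2012.

\bibitem{Pal} C.~Palazuelos, ``Random constructions in Bell inequalities: A
survey,'' arXiv:1502.02175, 2015.

\bibitem{Latala} R.~Lata{\l}a, ``Estimates of moments and tails of Gaussian
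chaoses,'' \emph{Ann. Probab.}, vol.~34, pp.~2315--2331, 2006.

\bibitem{FKS} J.~Friedman, J.~Kahn, and E.~Szemer\'edi, ``On the second
eigenvalue in random regular graphs,'' in \emph{Proc. 21st ACM STOC}, 1989,
pp.~587--598.

\bibitem{EZ} U.~Erez and R.~Zamir, ``Noise prediction for channels with side
information at the transmitter,'' \emph{IEEE Trans. Inf. Theory}, vol.~46,
pp.~1610--1617, 2000.

\bibitem{Ardehali} M.~Ardehali, ``Bell inequalities with a magnitude of violation
that grows exponentially with the number of particles,'' \emph{Phys. Rev. A},
vol.~46, p.~5375, 1992.

\bibitem{RV} M.~Rudelson and R.~Vershynin, ``Hanson--Wright inequality and
sub-gaussian concentration,'' \emph{Electron. Commun. Probab.}, vol.~18, no.~82,
2013.

\end{thebibliography}
\end{document}
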